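\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\graf}{\mathsf{\Gamma}}
\newcommand{\subgraf}{\mathsf{\Delta}}
\newcommand{\thetagraph}{\mathsf{\Theta}_4}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Collisions and the second homology of planar graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of An and Knudsen that toric classes and theta classes generate the second homology of the configuration spaces of a planar graph under edge stabilization. A comparison with a Koszul complex reduces the problem, for every graph, to the case of two particles. For planar graphs, that case follows from the vanishing of $H^1(S^2)$.
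\end{abstract}

\maketitle

\section{Introduction}

The homology of a configuration space is hard to compute because its particles are forbidden to collide. One way to approach it is to allow collisions, solve the easier problem that results, and then measure the error. On a graph, and in low degrees, the error turns out to be small enough to describe by hand.

Let $\graf$ be a graph with edge set $E$. We write $B_k(\graf)$ for the space of $k$-element subsets of $\graf$ and $B(\graf)$ for the disjoint union of these spaces. Inserting particles into edges makes $H_*(B(\graf))$ a module over the polynomial ring $\Z[E]$ \cite{ADK20}. By work of Ko--Park \cite{KP}, this module is generated in degree $1$ by \emph{loop classes} and \emph{star classes}. In degree $2$ there are the products of two such classes with disjoint supports, called \emph{toric classes}. There are also \emph{theta classes}, which come from the homotopy equivalence of $B_3(\thetagraph)$ with a closed surface of genus $3$ \cite{CL,WG}, where $\thetagraph$ consists of two vertices joined by four edges. Our purpose is to give a short proof of the following result.

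\begin{theorem}[An--Knudsen {\cite[Thm.~1.1]{AK}}]\label{thm:main}
If $\graf$ is planar, then toric classes and theta classes generate $H_2(B(\graf))$ as a $\Z[E]$-module.
\end{theorem}

The original proof, which is the only one we know of in the literature, is an induction on the first Betti number. Its inductive step requires further inductions on $1$-cuts and $2$-cuts, the decomposition theory of Cunningham--Edmonds \cite{CE}, surgery maps, structural results of Ko--Park on $H_1$, and a case analysis for triconnected graphs. The proof below uses none of these and involves no induction on graphs. Its one substantial input is the standard chain model for $B(\graf)$, recalled in Theorem \ref{thm:model}.

Most of the argument does not use planarity, and it yields a statement about all graphs.

\begin{theorem}\label{thm:general}
For any graph $\graf$, the $\Z[E]$-module $H_2(B(\graf))$ is generated by toric classes, theta classes, and the subgroup $H_2(B_2(\graf))$.
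\end{theorem}

Theorem \ref{thm:main} follows because, for planar $\graf$, the group $H_2(B_2(\graf))$ is spanned by products of disjoint loops. This last fact is known. It is due to Barnett--Farber \cite[Thm.~6.1]{BF} for ordered configurations and to Ko--Park \cite[\S4]{KP} for unordered ones. We give a direct proof, borrowing from \cite{BF} the idea of working with pairs of faces.

\subsection{Questions} An--Knudsen ask which further generators non-planar graphs require. In degree $2$, Theorem \ref{thm:general} reduces their question to the case of two particles (see Remark \ref{rem:non-planar}). We leave two of their other questions open.
\begin{enumerate}
\item \emph{Higher degrees}. Does Theorem \ref{thm:main} have an analogue for $H_i$ with $i>2$? Our argument relies on the fact that three particles cannot collide at two different vertices at once, and four particles can.
\item \emph{Relations}. Can a presentation of $H_2(B(\graf))$ be extracted from the comparison made here?
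\end{enumerate}

\subsection{Strategy and outline} The homology of $B(\graf)$ is computed by the reduced \'{S}wi\k{a}tkowski complex $S$, in which at most one particle crosses each vertex at a time. Dropping this restriction produces a Koszul complex $K\supseteq S$, whose homology is immediate. Up to stabilized two-particle classes, every $2$-cycle of $S$ is the boundary of a $3$-chain of $K$, and such a chain splits into contributions from the individual vertices. Double collisions at a vertex account for toric classes, and triple collisions account for theta classes.

Section \ref{section:preliminaries} introduces the two complexes and Section \ref{section:generators} the generators. Section \ref{section:collisions} proves Theorem \ref{thm:general}, and Section \ref{section:two particles} deduces Theorem \ref{thm:main}.

\section{Preliminaries}\label{section:preliminaries}

In this section, we fix notation, recall the chain model, and record the one piece of homological algebra that we need. All homology is integral.

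\subsection{Conventions on graphs} Graphs are finite one-dimensional CW complexes. They may be disconnected and may have self-loops and multiple edges. Each edge has two half-edges, and $e(h)$ denotes the edge containing the half-edge $h$. A \emph{circuit} is a subgraph homeomorphic to $S^1$.

We exclude isolated vertices. Such a vertex merely replaces $B(\graf)$ by two copies of itself, according to whether it is occupied. The theorems then apply to each copy, the generators in one copy carrying a stationary particle.

The \emph{explosion} $\graf_v$ of $\graf$ at a vertex $v$ is obtained by replacing $v$ with one univalent vertex for each half-edge at $v$. It has the same edges as $\graf$, and its circuits are the circuits of $\graf$ that miss $v$.

\subsection{The \'{S}wi\k{a}tkowski complex} Put $R=\Z[E]$. Let $W_v$ be the group of integer combinations of half-edges at $v$ with coefficient sum zero. It is free of rank one less than the valence of $v$. Set
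\[
W=\bigoplus_v W_v,\qquad W^v=\bigoplus_{u\neq v}W_u,
\]
and define $\partial:W\to R$ by $\partial(h-h')=e(h)-e(h')$.

\begin{definition}
Let $K=K(\graf)$ be the algebra $R\otimes\Lambda W$, graded by exterior degree, with $\partial$ extended to an $R$-linear graded derivation. The \emph{reduced \'{S}wi\k{a}tkowski complex} $S=S(\graf)$ is the subcomplex spanned over $R$ by the products $w_1\cdots w_i$, $i\geq0$, in which $w_j\in W_{v_j}$ and the vertices $v_j$ are distinct.
\end{definition}

Subscripts on $K$ and $S$ indicate degree. There is a second grading, the \emph{weight}, in which edges and elements of $W$ have weight $1$; it is preserved by $\partial$. The following result, which goes back to \cite{Sw}, is due in this form to An, Drummond-Cole, and Knudsen.

\begin{theorem}[{\cite[Thm.~2.10]{ADK20}, \cite[Prop.~4.9]{ADK19}}]\label{thm:model}
The $R$-modules $H_*(B(\graf))$ and $H_*(S(\graf))$ are isomorphic, naturally for inclusions of subgraphs and for subdivision. The homology of $B_k(\graf)$ corresponds to the part of weight $k$.
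\end{theorem}

For a subgraph $\subgraf\subseteq\graf$, we have $K(\subgraf)\subseteq K(\graf)$ and $S(\subgraf)\subseteq S(\graf)$. Univalent vertices contribute nothing to $W$, so $S(\graf_v)$ is the subcomplex of $S(\graf)$ spanned by the products with no factor from $W_v$.

We picture a product of several elements of $W_v$ as a collision at $v$. Collisions are detected by the map of $R$-algebras
\[
\pi_v:K\to R\otimes\Lambda W_v
\]
that fixes $W_v$ and annihilates $W^v$; this is not a chain map. We have $K_1=S_1$ and
\begin{equation}\label{eq:K2}
K_2=S_2\oplus\bigoplus_v R\otimes\Lambda^2W_v,
\end{equation}
so an element of $K_2$ belongs to $S_2$ exactly when every $\pi_v$ annihilates it.

\subsection{Koszul complexes} We will apply the following standard calculation both to $K$ and at a single vertex.

\begin{lemma}\label{lem:koszul}
Let $X$ be a finite set, $A$ a free Abelian group of finite rank, and $\partial:A\to\Z[X]$ a homomorphism with kernel $N$ whose image is spanned by differences of variables. Let $X_0\subseteq X$ contain exactly one variable from each congruence class modulo $\partial A$. Then:
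\begin{enumerate}
\item the subring $\Z[X_0]$ maps isomorphically onto $\Z[X]/(\partial A)$;
\item every cycle in the complex $\Z[X]\otimes\Lambda A$ is the sum of a boundary and an element of $\Z[X_0]\otimes\Lambda N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in X\setminus X_0$, let $t_x$ be the difference between $x$ and its representative in $X_0$. The $t_x$ form a basis of $\partial A$, and $\Z[X]$ is the polynomial ring on them over $\Z[X_0]$. This proves (1).

Choose $a_x\in A$ with $\partial a_x=t_x$, so that $A=N\oplus\bigoplus_x\Z a_x$. Our complex is then the tensor product of $\Z[X_0]\otimes\Lambda N$, with zero differential, and the two-term complexes $\Z[t_x]a_x\to\Z[t_x]$. Each of the latter is the direct sum of $\Z\cdot1$ and a contractible complex, which proves (2).
\end{proof}

For $\partial:W\to R$, two edges are congruent precisely when they lie in the same component of $\graf$. We denote the kernel by $L$. Sending an oriented edge to its initial half-edge minus its terminal half-edge identifies the group of cellular $1$-cycles of $\graf$ with $L$.

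\section{Generators}\label{section:generators}

Here we describe the classes appearing in Theorem \ref{thm:main} at the chain level. See \cite[\S5]{ADK19} for their geometric interpretation.

\subsection{Loop classes and star classes} The \emph{loop cycle} of an oriented circuit is the corresponding element of $L$. It is the sum, over the vertices of the circuit, of the outgoing half-edge minus the incoming one. Its \emph{support} is the circuit. Loop cycles span $L$.

Distinct half-edges $h_0,h_1,h_2$ at a vertex $v$, with edges $e_i=e(h_i)$, determine a \emph{star cycle} with \emph{support} $v$, namely
\[
(e_1-e_0)(h_2-h_0)-(e_2-e_0)(h_1-h_0)=\partial\big((h_1-h_0)(h_2-h_0)\big).
\]
Thus star cycles are the boundaries of double collisions. Fixing $h_0$ and an ordering of the other half-edges at $v$, we obtain a basis of $\Lambda^2W_v$ whose boundaries are star cycles. This observation gives a quick proof of a known fact \cite{KP}, \cite[Prop.~5.6]{ADK19}.

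\begin{lemma}\label{lem:degree one}
Every $1$-cycle of $S$ is homologous in $S$ to an $R$-linear combination of loop cycles and star cycles.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:koszul}, such a cycle lies in $R\otimes L+\partial K_2$. By \eqref{eq:K2}, the module $\partial K_2$ is generated by $\partial S_2$ and star cycles.
\end{proof}

\subsection{Toric classes and theta classes} Suppose that each of $c$ and $c'$ is a loop cycle or a star cycle and that their supports are disjoint. Then $cc'$ is a cycle in $S_2$, and its class is called a \emph{toric class}. After subdivision, the factors are carried by disjoint subgraphs, and $[cc']$ is the external product of their classes.

The group $H_2(B_3(\thetagraph))$ is infinite cyclic \cite{CL,WG}; we also verify this in Remark \ref{rem:theta}. A \emph{theta class} is the image of a generator under a topological embedding of $\thetagraph$ in $\graf$. In particular, if $\subgraf\subseteq\graf$ is a subdivision of $\thetagraph$, then every $2$-cycle of weight $3$ in $S(\subgraf)$ represents a multiple of a theta class.

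\section{Collisions}\label{section:collisions}

This section contains the proof of Theorem \ref{thm:general}. The graph $\graf$ is arbitrary, and square brackets always denote homology classes in $S$.

\subsection{Reformulation} Call a chain $y\in K_3$ \emph{admissible} if $\partial y\in S_2$. In this case $\partial y$ is a cycle of $S$, although it need not be a boundary there.

\begin{proposition}\label{prop:admissible}
If $y$ is admissible, then $[\partial y]$ is an $R$-linear combination of toric classes and theta classes.
\end{proposition}

To see that this suffices, consider the group
\[
\Omega=\{\omega\in\Lambda^2L:\ \pi_v\omega=0\text{ for all }v\}.
\]
Since $K_3$ vanishes in weight $2$, Lemma \ref{lem:koszul} shows that the $2$-cycles of $K$ of weight $2$ are the elements of $\Lambda^2L$. Those lying in $S$ form $\Omega$, so $\Omega=H_2(B_2(\graf))$.

\begin{proof}[Proof of Theorem \ref{thm:general}, assuming Proposition \ref{prop:admissible}]
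Let $z\in S_2$ be a cycle. Lemma \ref{lem:koszul} allows us to write
\begin{equation}\label{eq:decomposition}
z=\sum_\mu\mu\,\omega_\mu+\partial y,\qquad \omega_\mu\in\Lambda^2L,\quad y\in K_3,
\end{equation}
where the monomials $\mu$ are linearly independent in $R/(\partial W)$. Apply $\pi_v$ and reduce the coefficients modulo the ideal $(\partial W)$. Both $z$ and $\partial y$ are sent to zero, so $\pi_v\omega_\mu=0$ for every $\mu$ and $v$. Hence each $\omega_\mu$ lies in $\Omega$. It follows that $y$ is admissible, and Proposition \ref{prop:admissible} applies.
\end{proof}

\subsection{Double collisions} Among three factors, at most one vertex can be repeated. Therefore each $y\in K_3$ is uniquely a sum
\[
y=y_0+\sum_v y_v,\qquad y_0\in S_3,\quad y_v\in R\otimes\big(\Lambda^3W_v\oplus(\Lambda^2W_v)W^v\big).
\]
Let $\{\lambda_i\}$ be a basis of $\Lambda^2W_v$ such that each $\partial\lambda_i$ is a star cycle. We may then write
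\[
y_v=\pi_vy+\sum_i\lambda_ic_i,\qquad c_i\in R\otimes W^v=S_1(\graf_v).
\]

\begin{lemma}\label{lem:local}
If $y$ is admissible, then each $y_v$ is admissible, and
\begin{equation}\label{eq:local}
\partial(\pi_vy)+\sum_i(\partial c_i)\lambda_i=0.
\end{equation}
\end{lemma}

\begin{proof}
Every term of $\partial y_v$ retains a factor from $W_v$, so $\pi_u\partial y_v=0$ for $u\neq v$. Since also $\partial y_0\in S_2$, we obtain $\pi_v\partial y_v=\pi_v\partial y=0$. Thus $y_v$ is admissible. The left side of \eqref{eq:local} is $\pi_v\partial y_v$.
\end{proof}

We first treat chains without triple collisions.

\begin{lemma}\label{lem:double}
If $y$ is admissible and $\pi_vy=0$ for all $v$, then $[\partial y]$ is an $R$-linear combination of toric classes.
\end{lemma}

\begin{proof}
We have $[\partial y]=\sum_v[\partial y_v]$, so it is enough to consider one vertex $v$. Equation \eqref{eq:local} gives $\partial c_i=0$ for every $i$, whence
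\[
\partial y_v=\sum_i(\partial\lambda_i)c_i.
\]
Each term is the product of a star cycle $a=\partial\lambda_i$ at $v$ with a $1$-cycle of $S(\graf_v)$. By Lemma \ref{lem:degree one} for $\graf_v$, the cycle $c_i$ is an $R$-linear combination of loop and star cycles with supports missing $v$, plus $\partial s$ for some $s\in S_2(\graf_v)$. The products of $a$ with these loop and star cycles represent toric classes. The remaining term is $a\,\partial s=-\partial(as)$, and $as\in S_3$.
\end{proof}

\subsection{Triple collisions} We now show that triple collisions can be removed, one vertex at a time, at the cost of theta classes.

\begin{lemma}\label{lem:triple}
Let $y$ be admissible and let $v$ be a vertex. There is an admissible chain $y'$ such that $\pi_vy'=\pi_vy$, such that $\pi_uy'=0$ for $u\neq v$, and such that $[\partial y']$ is an $R$-linear combination of theta classes.
\end{lemma}

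\begin{proof}
Let $R_v=R/(\partial W^v)$. By Lemma \ref{lem:koszul}(1) for $\graf_v$, this is the polynomial ring on the set of components of $\graf_v$. (The same reduction of coefficients is used in \cite[Lem.~3.15]{ADK20} to detect classes.) Each $\partial c_i$ vanishes in $R_v$, so \eqref{eq:local} says that $\pi_vy$ becomes a cycle in the complex $R_v\otimes\Lambda W_v$.

We apply Lemma \ref{lem:koszul}(2) to this complex. For each component $C$ of $\graf_v$ containing a half-edge at $v$, choose one such half-edge $h_C$. The kernel of $\partial:W_v\to R_v$ has a basis consisting of the differences $h-h_C$, where $h\neq h_C$ is a half-edge at $v$ lying in $C$. Lifting from $R_v$ to $R$, we find that $\pi_vy$ is an $R$-linear combination of elements of three kinds:
\begin{enumerate}
\item $\partial\xi$, where $\xi\in\Lambda^4W_v$;
\item $(\partial w)\xi$, where $w\in W^v$ and $\xi\in\Lambda^3W_v$;
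\item $\ell_1\ell_2\ell_3$, where the $\ell_j=h_j-h_{C_j}$ are distinct members of the basis above.
\end{enumerate}
By linearity, it suffices to construct $y'$ with $\pi_vy'$ equal to each such element in turn. In case (1), take $y'=\partial\xi$. In case (2), take $y'=\partial(w\xi)=(\partial w)\xi-w\,\partial\xi$. Both chains have the required projections and satisfy $\partial y'=0$.

For case (3), choose a spanning tree in each component of $\graf_v$. The tree path between the univalent vertices of $h_j$ and $h_{C_j}$ closes up to a circuit through $v$ in $\graf$. Orient it so that its loop cycle $b_j$ satisfies $\pi_vb_j=\ell_j$. Let $\subgraf$ be the union of the three circuits, and put
\[
\eta=b_1b_2b_3\in K_3(\subgraf).
\]
Then $\partial\eta=0$ and $\pi_v\eta=\ell_1\ell_2\ell_3$.

If every vertex $u\neq v$ has valence at most $3$ in $\subgraf$, then $\Lambda^3W_u(\subgraf)=0$. Hence $\pi_u\eta=0$ for all $u\neq v$, and we take $y'=\eta$.

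Suppose instead that some $u\neq v$ has valence at least $4$ in $\subgraf$. The graph $\subgraf_v$ is a forest whose leaves are the ends of the three paths. Each of its components therefore has at most four leaves, and four occur only if $C_1=C_2=C_3$, in which case $\subgraf_v$ is connected. A tree with at most four leaves and a vertex of valence at least $4$ is a subdivided star with four legs. It follows that $\subgraf$ is a subdivision of $\thetagraph$. Take $y'=\eta_v$, which has the required projections. By Lemma \ref{lem:local} for the graph $\subgraf$, the chain $\partial\eta_v$ lies in $S_2(\subgraf)$. It has weight $3$, so it represents a multiple of a theta class.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:admissible}]
Subtract from $y$ the chains supplied by Lemma \ref{lem:triple}, one for each vertex. This changes $[\partial y]$ by a combination of theta classes, and Lemma \ref{lem:double} applies to the chain that remains.
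\end{proof}

\begin{remark}\label{rem:theta}
The equations above also show that $H_2(B_3(\thetagraph))\cong\Z$. Let $u$ and $v$ be the vertices of $\thetagraph$. Both $\pi_u$ and $\pi_v$ carry $L\cong\Z^3$ isomorphically onto the corresponding summand of $W$, so $\Omega=0$. By \eqref{eq:decomposition}, every $2$-cycle of $S$ of weight $3$ is then $\partial y$ for an admissible $y=y_u+y_v$ of weight $3$. Let $\eta$ generate $\Lambda^3L$. As $\partial$ is injective on $W_u$, equation \eqref{eq:local} shows that $y_v$ is determined by $\pi_vy\in\Z\pi_v\eta$. Thus $y_v\in\Z\eta_v$, and likewise $y_u\in\Z\eta_u$. The cycles of weight $3$ in $S_2$ are therefore the multiples of $\partial\eta_v=-\partial\eta_u$. This element is nonzero because $\eta_v\notin\Lambda^3L$, and there are no boundaries because $S_3=0$.
\end{remark}

\section{Two particles}\label{section:two particles}

It remains to find generators for $\Omega=H_2(B_2(\graf))$. This is the only step that uses planarity.

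\begin{proposition}[cf.\ \cite{BF,KP}]\label{prop:planar}
If $\graf$ is planar, then $\Omega$ is spanned by products of two loop cycles with disjoint supports.
\end{proposition}

\begin{proof}
Joining two components by an edge preserves planarity and changes neither the set of circuits nor $\Omega$. We may thus assume that $\graf$ is connected, and hence that it is the $1$-skeleton of a cell structure on the oriented sphere $S^2$. The boundaries $b_f\in L$ of the faces $f$ span $L$, and $\sum_fb_f=0$. After ordering the faces, we can write any $\omega\in\Omega$ as
\[
\omega=\sum_{f<g}m(f,g)\,b_fb_g,
\]
where $m$ is an antisymmetric integer-valued function on pairs of faces. For any integer-valued function $\phi$ on faces,
\[
\sum_{f<g}\big(\phi(g)-\phi(f)\big)b_fb_g=\Big(\sum_fb_f\Big)\Big(\sum_g\phi(g)b_g\Big)=0.
\]
We are therefore free to subtract $\phi(g)-\phi(f)$ from $m(f,g)$.

Let $h_1,\dots,h_d$ be the half-edges at a vertex $v$ in counterclockwise order, with indices taken modulo $d$. Let $f_i$ be the face containing the corner from $h_i$ to $h_{i+1}$; these faces need not be distinct. With $\kappa_i=h_i-h_{i+1}$, we have $\pi_vb_f=\sum_{i:f_i=f}\kappa_i$, and so
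\[
0=\pi_v\omega=\sum_{i<j}m(f_i,f_j)\,\kappa_i\kappa_j.
\]
The elements $\kappa_1,\dots,\kappa_{d-1}$ form a basis of $W_v$, and $\kappa_d$ is the negative of their sum. Extracting the coefficient of $\kappa_i\kappa_j$ for $i<j<d$ gives
\[
m(f_i,f_j)=m(f_i,f_d)-m(f_j,f_d).
\]
By antisymmetry, this equation holds for all $i$ and $j$. Consequently
\begin{equation}\label{eq:cocycle}
m(f_i,f_j)+m(f_j,f_k)=m(f_i,f_k)\qquad\text{for all }i,j,k.
\end{equation}

Consider the $1$-cochain on the dual cell structure of $S^2$ that assigns $m(f,g)$ to a dual edge running from $f$ to $g$. By \eqref{eq:cocycle}, its sum around the $2$-cell dual to any vertex is zero, so it is a cocycle. Since $H^1(S^2;\Z)=0$, it is the coboundary of some $\phi$. Modifying $m$ by this $\phi$, we may assume that $m(f,g)=0$ whenever $f$ and $g$ share an edge. Equation \eqref{eq:cocycle} continues to hold. Going around each vertex, we conclude that $m(f,g)=0$ whenever $f$ and $g$ share a vertex.

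Thus $\omega$ is a combination of products $b_fb_g$ for faces with disjoint boundaries. Each $b_f$ is a $1$-cycle in the boundary of $f$, hence a sum of loop cycles supported there, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:planar}, the group $H_2(B_2(\graf))$ is spanned by toric classes. Now apply Theorem \ref{thm:general}.
\end{proof}

\begin{remark}\label{rem:non-planar}
Let $\graf$ be any graph, subdivided so as to be simple and with its edges oriented. Then $\Omega$ is the group of antisymmetric functions $E\times E\to\Z$ that are $1$-cycles in each variable and vanish on pairs of edges with a common vertex. Van der Holst, Norine, and Thomas \cite[Thm.~1.2]{HNT} prove that this group is spanned by the elements coming from pairs of disjoint circuits together with their \emph{skew-symmetric quad $2$-cycles}. The latter are carried by subdivisions of $\mathsf{K}_{3,4}$ and of graphs obtained from it by splitting vertices of valence $4$. Combined with Theorem \ref{thm:general}, their result shows that toric, theta, and quad classes generate $H_2(B(\graf))$ over $\Z[E]$ for every graph. The non-planar counterexample given in \cite{AK} is a class of weight $2$ on $\mathsf{K}_{3,4}$, in agreement with this description.
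\end{remark}

\end{document}
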